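\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,dsfont}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\1}{\mathds{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{A short proof of descent for (co)stratifications}
\author{Claude}
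\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaul and Williamson determined when stratification and costratification by a
noetherian ring descend along a geometric functor of tensor-triangulated
categories. We give a simpler proof of their theorem. Sufficiency is a single
counting argument which covers both notions. Necessity follows from the maximal
annihilator argument which produces associated primes in commutative algebra.
The proof does not use the local-to-global principle, the classification of
localizing subcategories, or the fact that costratification implies
stratification. It does not require the tensor units to be generators.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to understand a triangulated category is to determine which of its
objects can be built from which others. For finite spectra this was done by
Hopkins-Smith~\cite{HS}, and for complexes over a commutative noetherian ring by
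Hopkins~\cite{Hopkins} and Neeman~\cite{Neeman92,Neeman11}.
Benson-Iyengar-Krause~\cite{BIK08,BIK11,BIK12} isolated two conditions on a
category with an action of a ring $R$ which lead to such classifications. They
are called stratification and costratification, and each asks that a certain
subcategory attached to every prime of $R$ be zero or minimal.

These conditions are usually verified by comparison with a simpler category.
Suppose that $f^*\colon\T\to\UU$ is a geometric functor, so that there are
adjunctions $f^*\dashv f_*\dashv f^{(1)}$. Shaul-Williamson~\cite{SW} found a
condition on $f_*$ which governs whether (co)stratification passes from $\UU$
to $\T$. In this paper we give a simpler proof of their main theorem, in the
following form; see Theorems~\ref{thm:descent} and~\ref{thm:converse}.

\begin{thm*}
Let $\T$ and $\UU$ be rigidly-compactly generated tensor-triangulated categories
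with canonical actions of a graded-commutative noetherian ring $R$. Let
$f^*\colon\T\to\UU$ be geometric and $R$-linear, and let $\GG$ be a set of
compact generators of $\UU$.
\begin{enumerate}
\item If $\Loc(f_*\GG)=\T$ and $\UU$ is stratified (resp., costratified) by $R$,
then so is $\T$.
\item If $\supp(\1_\T)\subseteq\supp(\1_\UU)$ and $\T$ is either stratified or
costratified by $R$, then $\Loc(f_*\GG)=\T$.
\end{enumerate}
\end{thm*}

Part (1) is \cite[Theorems 3.7 and 3.11]{SW}. Part (2) is proved in
\cite[Corollaries 3.16 and 3.17]{SW} under the further assumptions that $\UU$ is
(co)stratified and that both categories are generated by their units. We record
that case as Corollary~\ref{cor:unit}.

The main simplification is in part (2). For stratified $\T$, the proof
in~\cite{SW} applies the classification of localizing subcategories
\cite[Theorem 4.2]{BIK11}, and so needs the local-to-global principle. For
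costratified $\T$ it also needs the theorem that costratification implies
stratification \cite[Theorem 9.7]{BIK12}. In place of these three results we use
one elementary observation, Lemma~\ref{lem:prime}: every non-zero triangulated
subcategory contains a non-zero object on which each homogeneous element of $R$
is nilpotent or invertible. Applied to the right orthogonal of $\Loc(f_*\GG)$,
it leads directly to a contradiction with either minimality condition.

For part (1), the proof in~\cite{SW} shows that $f^*$ and $f^{(1)}$ are
conservative, invokes the change of categories theorem
\cite[Theorem 7.7]{BIK12}, and then treats the two notions separately. We show,
for both notions at once, that $\T$ has no more ideals at a given prime than
$\UU$ does. There is no conservativity step, and the only change of categories
we need is the short Lemma~\ref{lem:transport}.

There are by now several descent theorems for stratification over the Balmer
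spectrum, which do not involve a ring action. They include the nil-descent of
Barthel~\cite{Barthel} and of Barthel-Castellana-Heard-Sanders
\cite[Theorem 17.20]{BCHS}. Barthel-Heard-Sanders-Zou \cite[Theorem A]{BHSZ}
obtain a necessary and sufficient condition by way of the homological spectrum.
The argument closest to our proof of (1) is that of G\'omez \cite[\S3]{Gomez},
who shows that base change is injective on localizing tensor ideals and remarks
that the proof can be dualized; see also \cite[Theorem A]{BCHNPS}. That
costratification is an instance of stratification, for the opposite category, is
a theme of~\cite{BCHS}. Our proof of (1) is thus a streamlining of known ideas,
and it uses the projection formula for the same purpose as~\cite{SW}. The
antecedents of the proof of (2) are described in Remark~\ref{rem:credit}.

In Section~\ref{sec:rings} we indicate how the applications in~\cite{SW} to
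DG-rings and ring spectra follow.

\section{Preliminaries}

Our tensor-triangulated categories are closed symmetric monoidal, with unit $\1$
and internal hom $F(-,-)$, and both $\otimes$ and $F$ are exact in each
variable. They are always \emph{rigidly-compactly generated}: they are compactly
generated, and the compact objects are exactly the dualizable ones. We write
$DC=F(C,\1)$ and $H^*X=\Hom^*(\1,X)$. For compact $C$ we have
$\Hom^*(C,X)\cong H^*(DC\otimes X)$. Hence $X\simeq0$ if and only if
$H^*(C\otimes X)=0$ for every compact $C$.

A thick subcategory is \emph{localizing} (resp., \emph{colocalizing}) when it is
closed under coproducts (resp., products). It is a \emph{tensor ideal} (resp.,
\emph{hom-closed}) when it is closed under $V\otimes-$ (resp., $F(V,-)$) for
every object $V$. We write $\Loc(\mathcal{K})$ for the localizing subcategory
generated by $\mathcal{K}$, and $\msf{L}^\perp$ for the full subcategory of
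those $X$ with $\Hom^*(Y,X)=0$ for all $Y\in\msf{L}$.

If $\T$ is compactly generated and $\msf{L}=\Loc(\mathcal{K})$ for a \emph{set}
$\mathcal{K}$, then $\msf{L}$ is the kernel of a Bousfield localization functor;
see~\cite{NeemanBook} or \cite[Lemma 2.1]{BIK11}. That functor takes values in
$\msf{L}^\perp$, so
\begin{equation}\label{eq:bousfield}
\msf{L}\neq\T\quad\Longrightarrow\quad\msf{L}^\perp\neq0.
\end{equation}

\begin{defn}
By a \emph{geometric functor} we mean a strong symmetric monoidal exact functor
$f^*\colon\T\to\UU$ which commutes with coproducts.
\end{defn}

The following is standard \cite[Corollary 2.14 and Proposition 2.15]{BDS}. We
include the argument for completeness.

\begin{lem}\label{lem:projection}
A geometric functor $f^*\colon\T\to\UU$ is part of an adjoint triple of exact
functors $f^*\dashv f_*\dashv f^{(1)}$. For $V,X\in\T$ and $W\in\UU$ there are
natural isomorphisms
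\begin{gather*}
f_*(W\otimes f^*V)\simeq f_*W\otimes V \qquad\text{(the projection formula)},\\
f_*F(W,f^{(1)}X)\simeq F(f_*W,X),\qquad
f^{(1)}F(V,X)\simeq F(f^*V,f^{(1)}X).
\end{gather*}
\end{lem}

\begin{proof}
Brown representability gives $f_*$. As $f^*$ preserves dualizable objects, it
preserves compact objects. So $f_*$ preserves coproducts, and Brown
representability gives $f^{(1)}$. The natural map
$f_*W\otimes V\to f_*(W\otimes f^*V)$ is invertible for dualizable $V$, since
$\Hom(X,-)$ identifies both sides with $\Hom(f^*(X\otimes DV),W)$. It is then
invertible for all $V$, since both sides are exact and preserve coproducts in
$V$. Taking right adjoints in the variable $V$, and then in the variable $W$
instead, gives the other two formulas.
\end{proof}

\section{Descent of (co)stratification}

\subsection{Local (co)homology and support}

Let $R$ be a graded-commutative noetherian ring, and let $\Spec R$ be its set of
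homogeneous primes. A \emph{canonical action} of $R$ on $\T$ is a map of graded
rings $R\to\End^*(\1)$. Tensoring with $X$ gives maps $R\to\End^*(X)$, and the
two resulting $R$-module structures on $\Hom^*(X,Y)$ agree up to the usual sign.
A functor $f^*$ is \emph{$R$-linear} if each map $\End^*(X)\to\End^*(f^*X)$ is
compatible with the maps from $R$.

Let $\p\in\Spec R$. A graded $R$-module is \emph{$\p$-local} if the homogeneous
elements outside $\p$ act bijectively on it. It is \emph{$\p$-torsion} if each
of its elements is killed by a power of $\p$. We use the notation of~\cite{SW}
for the functors of~\cite{BIK08,BIK12}: thus $\Gamma_\p$ is the $\p$-torsion
functor, $L_\p$ is localization at $\p$, and $\Lambda_\p$ and $V_\p$ are their
right adjoints. Put
\[
g=g_\T=\Gamma_\p L_\p\1_\T,
\]
suppressing $\p$ from the notation. By definition, $\p\in\supp(\1_\T)$ means
that $g_\T\not\simeq0$. We need two basic properties of the construction.
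\begin{itemize}
\item[(A)] The colocalization $\Gamma_\p$ and the localization $L_\p$ are given
by tensoring with $\Gamma_\p\1$ and $L_\p\1$ respectively
\cite[Proposition 8.1]{BIK08}.
\item[(B)] An object $X$ is in the essential image of $\Gamma_\p L_\p$ if and
only if $\Hom^*(C,X)$ is $\p$-local and $\p$-torsion for every compact $C$
\cite[Corollary 4.10]{BIK08}. By duality, one may use the modules
$H^*(C\otimes X)$ instead.
\end{itemize}
By (A) we have $g\otimes g\simeq g$, and the essential images of
$\Gamma_\p L_\p$ and $\Lambda_\p V_\p$ are $g\otimes\T$ and $F(g,\T)$. They
consist of the objects $X$ such that $-\otimes X$, respectively $F(-,X)$,
inverts the two maps $\Gamma_\p\1\to\1\to L_\p\1$. In particular, the first is a
localizing tensor ideal and the second is a hom-closed colocalizing subcategory.

\begin{defn}[\cite{BIK11,BIK12}]
We call $\T$ \emph{stratified by $R$} if, for every $\p$, the only localizing
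tensor ideals contained in $g\otimes\T$ are $0$ and $g\otimes\T$. We call $\T$
\emph{costratified by $R$} if, for every $\p$, the only hom-closed colocalizing
subcategories contained in $F(g,\T)$ are $0$ and $F(g,\T)$.
\end{defn}

For the rest of this section, $R$ acts canonically on $\T$ and $\UU$, the
functor $f^*\colon\T\to\UU$ is geometric and $R$-linear, and $\GG$ is a set of
compact generators of $\UU$.

\begin{lem}\label{lem:transport}
For every $\p$ we have $f^*(g_\T\otimes\T)\subseteq g_\UU\otimes\UU$ and
$f_*(g_\UU\otimes\UU)\subseteq g_\T\otimes\T$.
\end{lem}

\begin{proof}
Adjunction and the projection formula give an isomorphism
$H^*(W\otimes f^*V)\cong H^*(f_*W\otimes V)$, which is $R$-linear because $f^*$
is. If $V\in g_\T\otimes\T$ or $W\in g_\UU\otimes\UU$, then this module is
$\p$-local and $\p$-torsion by (B). Let the other variable range over the
compact objects and apply (B) again.
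\end{proof}

\subsection{Descent}

We treat both notions at once. In this subsection the symbols $\cdot$ and $h$
and the word \emph{ideal} are to be read according to either row of the
following table.
\[
\begin{array}{l|c|c|l}
 & V\cdot X & h & \text{ideal}\\ \hline
\text{stratification} & V\otimes X & f^* & \text{localizing tensor ideal}\\
\text{costratification} & F(V,X) & f^{(1)} &
 \text{hom-closed colocalizing subcategory}
\end{array}
\]
Thus $\T$ is (co)stratified exactly when $g_\T\cdot\T$ contains at most two
ideals, for every $\p$. In both rows we have
$V\cdot(V'\cdot X)\simeq(V\otimes V')\cdot X$. Monoidality of $f^*$ and
Lemma~\ref{lem:projection} give
\begin{equation}\label{eq:formulas}
h(V\cdot X)\simeq f^*V\cdot hX
\qquad\text{and}\qquad
f_*(W\cdot hX)\simeq f_*W\cdot X.
\end{equation}

\begin{thm}\label{thm:descent}
If $\Loc(f_*\GG)=\T$ and $\UU$ is stratified (resp., costratified) by $R$, then
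so is $\T$.
\end{thm}

\begin{proof}
Fix $\p$. Since $f^*g_\T\in g_\UU\otimes\UU$ by Lemma~\ref{lem:transport}, the
first formula in~\eqref{eq:formulas} shows that $h$ maps $g_\T\cdot\T$ into
$g_\UU\cdot\UU$. Given an ideal $\msf{S}\subseteq g_\T\cdot\T$, put
\[
\msf{S}'=\{M\in g_\UU\cdot\UU\mid
 f_*(W\cdot M)\in\msf{S}\text{ for all }W\in\UU\}.
\]
This is an ideal, because each $f_*(W\cdot-)$ is exact and preserves coproducts
(resp., products), and $W\cdot(W'\cdot M)\simeq(W\otimes W')\cdot M$. For
$X\in g_\T\cdot\T$ we have
\[
hX\in\msf{S}'
\iff f_*W\cdot X\in\msf{S}\text{ for all }W\in\UU
\iff X\in\msf{S}.
\]
The first equivalence is the second formula in~\eqref{eq:formulas}. In the
second equivalence, $\Leftarrow$ holds because $\msf{S}$ is an ideal. For
$\Rightarrow$, the subcategory $\{V\in\T\mid V\cdot X\in\msf{S}\}$ is localizing
(in both rows) and contains $f_*\GG$, so it contains $\1_\T$.

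Hence $\msf{S}'$ determines $\msf{S}$. Since $g_\UU\cdot\UU$ contains at most
two ideals, so does $g_\T\cdot\T$.
\end{proof}

\begin{rem}
Counting ideals avoids the choice of a cogenerator for $F(g,\T)$, which needs
some care. The proof of \cite[Theorem 3.11]{SW} uses $F(g,\1)$ for this purpose,
but that object can vanish when $F(g,\T)$ does not. For example, in the derived
category of the $2$-adic integers with $\p=0$ we have $g=\mathbb{Q}_2$, and
$F(g,\mathbb{Z}_2)\simeq0$ while $F(g,\mathbb{Q}_2)\simeq\mathbb{Q}_2$. That
proof is easily repaired by comparing two arbitrary non-zero objects.
\end{rem}

\subsection{The converse}

A maximal annihilator of a non-zero element of a module is prime
\cite[Theorem 6.1]{Matsumura}. The next lemma is a triangulated version of this
fact, in which one passes to a cone in order to enlarge the annihilator.

\begin{lem}\label{lem:prime}
Let $\msf{N}$ be a non-zero triangulated subcategory of $\T$. There are a prime
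$\p\in\Spec R$ and a non-zero $X\in\msf{N}$ such that a power of $\p$ acts as
zero on $X$, and every homogeneous element outside $\p$ acts invertibly on $X$.
In particular, $X\in g_\T\otimes\T$ for this $\p$.
\end{lem}

\begin{proof}
Write $\ann X$ for the kernel of $R\to\End^*(X)$. As $R$ is noetherian, we may
choose $X$ among the non-zero objects of $\msf{N}$ so that the homogeneous ideal
$\p=\sqrt{\ann X}$ is as large as possible. This ideal is proper, and some power
of it lies in $\ann X$.

Let $r\in R$ be homogeneous, let $Y\in\msf{N}$ be a cone of
$r\colon X\to\Sigma^{|r|}X$, and put $M=\Hom^*(Y,X)$. Applying $\Hom^*(Y,-)$ to
the triangle defining $Y$ gives, up to shifts, an exact sequence of $R$-modules
\[
0\to M/rM\to\End^*(Y)\to\{m\in M\mid rm=0\}\to0.
\]
The ideal $\ann X+(r)$ kills the outer terms, so its square kills the middle
one. Therefore $\sqrt{\ann Y}\supseteq\p+(r)$. If $r\notin\p$, maximality forces
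$Y\simeq0$, which says that $r$ is invertible on $X$.

A product of two elements which are invertible on $X$ is not nilpotent on $X$,
so $\p$ is prime. The last assertion follows from (B).
\end{proof}

\begin{thm}\label{thm:converse}
If $\supp(\1_\T)\subseteq\supp(\1_\UU)$ and $\T$ is either stratified or
costratified by $R$, then $\Loc(f_*\GG)=\T$.
\end{thm}

\begin{proof}
Let $\msf{L}=\Loc(f_*\GG)$. It contains $f_*\UU$, since $f_*$ is exact and
preserves coproducts. By the projection formula it is therefore a tensor ideal,
and so $\msf{L}^\perp$ is a hom-closed colocalizing subcategory.

Suppose that $\msf{L}\neq\T$. By~\eqref{eq:bousfield} and Lemma~\ref{lem:prime},
there are a prime $\p$ and an object
\[
0\not\simeq X\in\msf{L}^\perp\cap(g\otimes\T),\qquad\text{where } g=g_\T.
\]
Then $g\not\simeq0$, so $g_\UU\not\simeq0$ by the hypothesis on supports. Choose
a compact $C\in\UU$ with $H^*(C\otimes g_\UU)\neq0$, and put
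$Y=f_*(C\otimes g_\UU)$. Since $H^*Y\cong H^*(C\otimes g_\UU)$,
Lemma~\ref{lem:transport} gives
\[
0\not\simeq Y\in\msf{L}\cap(g\otimes\T).
\]

If $\T$ is stratified, the existence of $Y$ forces
$g\otimes\T\subseteq\msf{L}$. Then $X\in\msf{L}\cap\msf{L}^\perp=0$, a
contradiction.

Suppose instead that $\T$ is costratified. For any $Z\in g\otimes\T$ we have
\[
\Hom(Z,F(g,Z))\cong\Hom(g\otimes Z,Z)\cong\Hom(Z,Z).
\]
Taking $Z=X$ shows that the object $F(g,X)$ of $\msf{L}^\perp$ is non-zero.
Taking $Z=Y$ shows that $F(g,Y)\notin\msf{L}^\perp$. So
$\msf{L}^\perp\cap F(g,\T)$ is neither $0$ nor $F(g,\T)$, again a contradiction.
\end{proof}

\begin{rem}\label{rem:credit}
An object as in Lemma~\ref{lem:prime} appears in the proof of
\cite[Theorem 4.5]{BIK12}, as a Koszul object at a maximal prime of a support.
That construction relies on the theorem that support detects non-zero objects
\cite[Theorem 5.2]{BIK08} and on the formula for the support of a Koszul object.
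Maximizing the annihilator makes both unnecessary. The estimate for the
annihilator of a cone is standard; compare \cite[Lemma 5.11]{BIK08}. That a
detection statement can stand in for the local-to-global principle is known
from~\cite{BCHS}, where the principle is shown to be equivalent to codetection.
The adjunction in the last paragraph of the proof is the idea behind
\cite[Theorem 9.7]{BIK12}.
\end{rem}

\subsection{Generation by the unit}

We now recover the main theorem as it is stated in the introduction
of~\cite{SW}.

\begin{cor}\label{cor:unit}
Assume that the tensor units generate $\T$ and $\UU$, and that $\UU$ is
stratified (resp., costratified) by $R$. If $\1_\T\in\Loc(f_*\1_\UU)$, then $\T$
is stratified (resp., costratified) by $R$. The converse holds whenever
$\supp(\1_\T)\subseteq\supp(\1_\UU)$.
\end{cor}

\begin{proof}
Since $\1_\T$ generates, $\1_\T\in\Loc(f_*\1_\UU)$ if and only if
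$\Loc(f_*\1_\UU)=\T$. Apply Theorems~\ref{thm:descent} and~\ref{thm:converse}
with $\GG=\{\1_\UU\}$.
\end{proof}

\section{DG-rings and connective ring spectra}\label{sec:rings}

The two principal applications, \cite[Theorems 4.11 and 5.2]{SW}, follow from
Corollary~\ref{cor:unit} just as they do in that paper.

\begin{cor}
Let $A$ be a non-positive commutative DG-ring and $R=H^0A$, or let $A$ be a
connective commutative ring spectrum and $R=\pi_0A$. If $R$ is noetherian, the
following are equivalent:
\begin{enumerate}
\item $A\in\Loc(R)$ in $\msf{D}(A)$;
\item $\msf{D}(A)$ is stratified by $R$;
\item $\msf{D}(A)$ is costratified by $R$.
\end{enumerate}
They hold when $A$ has only finitely many non-zero cohomology (resp., homotopy)
groups.
\end{cor}

\begin{proof}
Extension of scalars $f^*\colon\msf{D}(A)\to\msf{D}(R)$ is a geometric functor
between categories generated by their units, and $f_*\1=R$. It induces the
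identity of $R$ on degree zero endomorphisms of the units, so it is $R$-linear
for the canonical actions. By Neeman's theorems \cite[Theorem 2.8]{Neeman92} and
\cite[Corollary 2.8]{Neeman11}, the category $\msf{D}(R)$ is both stratified and
costratified by $R$. Its unit has support $\Spec R$, because the residue field
at $\p$ is a non-zero object of $g\otimes\msf{D}(R)$ by (B). The equivalence now
follows from Corollary~\ref{cor:unit}. Under the last hypothesis, truncation
exhibits $A$ as a finite iterated extension of shifts of ordinary $R$-modules.
Each of these lies in $f_*\msf{D}(R)\subseteq\Loc(R)$, so (1) holds.
\end{proof}

\end{document}
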